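# The price of an unknown first stage: minimax rates for nonparametric and functional instrumental regression

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the minimax rate of nonparametric instrumental regression over Sobolev classes when the first-stage operator must be learned from data. Let $p$ be the smoothness of the structural function and $a$ the degree of ill-posedness. Suppose the regularity of the first stage guarantees that $J^\kappa$ instruments resolve $J$ coefficients. With $m$ first-stage observations, $n$ outcome observations and $N=\min(m,n)$, the minimax squared error is of exact order
$$N^{-\frac{2p}{2p+2a+1}}+(mN)^{-\frac{2p}{2p+4a+1+\kappa}}.$$
The same formula, with $m=n$, holds for a single sample. The classical rate is then attainable if and only if $\kappa\le 2p+1$. One estimator attains the minimax rate without knowing $p$, $a$ or $\kappa$, and with no logarithmic loss. We also determine the minimax rate of functional linear instrumental regression without stationarity. The rate found by Johannes (2016) under stationarity survives if and only if $a\le p+1$.

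## 1. Introduction

### Previous results

Johannes (2016) studied the model $Y=\langle h,X\rangle+U$, $E[UW]=0$, where $X$ and $W$ are jointly second order stationary random functions. In his setting the Fourier basis diagonalizes the first stage, so one knows which instrument belongs to which coefficient of $h$. He obtained the minimax rate
$$n^{-2p/(2p+2a+1)},\tag{1}$$
which is also the rate for a known first stage. He left open the non-stationary case and data-driven tuning. Florens and Van Bellegem (2015) and Benatia, Carrasco and Florens (2017) give upper bounds without stationarity, under source conditions.

The same gap exists in nonparametric instrumental regression (NPIV), where $E[Y-h(X)\mid W]=0$.

- Hall and Horowitz (2005), Chen and Reiss (2011) and Chen and Christensen (2018) establish (1) or its sup-norm analogue. Their lower bounds hold for a fixed operator. Their upper bounds need further conditions that make the first stage negligible. For sieve estimators, these require that $K=O(J)$ instruments suffice for $J$ coefficients.
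- The adaptive sup-norm procedure of Chen, Christensen and Kankanala (2021) also takes $K\asymp J$. In $L^2$, Horowitz (2014) adapts up to a logarithm, and Johannes and Schwarz (2010) adapt when the eigenfunctions are known.
- The guarantees of Meunier, Li, Christensen and Gretton (2024) for kernel IV reach the classical rate when $m/n\to\infty$ fast enough. Kim et al. (2025) reach it up to logarithms with $m\asymp n$, using neural features and a "maximal smoothness" condition, which is $\kappa=1$ in our notation.
- Meunier et al. ask whether $m\asymp n$ requires learned features. Baquet and Van Bever (2026) ask for lower bounds that depend on both sample sizes.

### What is new

Theorem 1 gives the minimax rate of NPIV for every $\kappa$ and every pair $(m,n)$, together with an adaptive estimator. To my knowledge, it contains the first lower bound showing that an unknown operator worsens the polynomial rate of NPIV in the usual one-sample design. It also identifies the whole range $1\le\kappa\le2p+1$ in which (1) is attainable.

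In the Sobolev setting, this answers both questions above. Fixed features achieve (1) with $m\asymp n$ when $\kappa\le 2p+1$, and otherwise no method does.

Theorem 2 gives the minimax rate in the functional model without stationarity. It also gives a data-driven estimator that is optimal in $L^2$ up to a logarithmic factor.

### Borrowed ideas

Our basic estimator is a split-sample IV estimator in the spirit of Angrist and Krueger (1995). Bibaut, Kallus and Lal (2024) use a nonparametric version for a discrete instrument with many levels. The role of $\sqrt K$ is familiar from the theory of many weak instruments (Chao and Swanson 2005; Mikusheva and Sun 2022). A similar variance term occurs in singular subspace estimation (Cai and Zhang 2018). The lower bounds combine Assouad's method with mixtures over local signs, as in Robins et al. (2009). The selection rule is a variant of Lepski's method.

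## 2. Results

For an orthonormal basis $(\psi_j)_{j\ge1}$, write
$$g_j=\langle g,\psi_j\rangle,\qquad g^J=\sum_{j\le J}g_j\psi_j,\qquad \|g\|_t^2=\sum_j j^{2t}g_j^2 .$$
The symbol $\|\cdot\|$ denotes the Lebesgue $L^2$ norm or the operator norm, $\|\cdot\|_F$ the Frobenius norm, and $|\cdot|$ the norm of a vector. Constants $C$, and those implicit in $\lesssim$ and $\asymp$, never depend on $m,n,J,K$ or on the particular law in the class.

### 2.1 Nonparametric instrumental regression

Let $X\in[0,1]^d$, $W\in[0,1]^{d_W}$ and $Tg(w)=E[g(X)\mid W=w]$. Fix an orthonormal basis of $L^2[0,1]^d$ such that
$$\psi_1=1,\qquad \sup_x\sum_{j\le J}|\psi_j(x)|\le C\sqrt J\quad\text{for all }J.\tag{2}$$
Periodized or boundary-corrected compactly supported wavelets, ordered by resolution, satisfy (2) after a rotation of the coarsest level. For sufficiently regular wavelets, $\|\cdot\|_t$ is a Sobolev norm of order $td$.

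Let $\mathcal P(p,a,b,c,L)$ be the set of laws of $(Y,X,W)$ satisfying the following conditions.

- **(N1)** $(X,W)$ has a density $f\le L$, the marginal density satisfies $f_W\ge1/L$, and $E[e^{|Y|/L}\mid W]\le L$.
- **(N2)** $E[Y\mid W]=Th(W)$ for some $h$ with $\|h\|_p\le L$.
- **(N3)** $L^{-1}\|g\|_{-a}\le\|Tg\|\le L\|g\|_{-a}$ for all $g$.
- **(N4)** $\|Tg\|_{H^{bd_W}}\le L\|g\|_c$ for all $g$, where $H^s$ is the usual Sobolev space on $[0,1]^{d_W}$.

Condition (N3) is the usual link condition, and it identifies $h$. Condition (N4) says that first-stage regressions are smooth. For $c=p$ it is the Sobolev case of Assumption 4 of Kim et al. (2025). No smoothness of $f_W$ is assumed.

Put $\kappa=(a+c)/b$. We assume
$$p>0,\qquad b>0,\qquad a>\tfrac12,\qquad -a<c\le p,\qquad\kappa\ge1 .$$
The conditions $a>1/2$ and $\kappa\ge1$ are necessary for the class to be nonempty. The first holds because (N1) makes $T$ Hilbert–Schmidt. The second follows from (15) below, since an injective $K\times J$ matrix has $K\ge J$.

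We consider two designs.

- *One sample:* $n$ independent copies of $(Y,X,W)$. In this case set $m=n$.
- *Two samples:* $m$ independent copies of $(X,W)$ and, independently of them, $n$ independent copies of $(Y,W)$.

Let $N=\min(m,n)$.

**Theorem 1.** *Let $L$ be a sufficiently large constant. In both designs, uniformly over all $m,n$ with $N$ sufficiently large,*
$$\inf_{\hat h}\ \sup_{\mathcal P(p,a,b,c,L)}E\|\hat h-h\|^2\ \asymp\ N^{-\frac{2p}{2p+2a+1}}+(mN)^{-\frac{2p}{2p+4a+1+\kappa}} .$$
*The upper bound is attained by an estimator that depends only on the basis, on $L$, and on an upper bound for $b$. The lower bound holds even if $Y$ is binary and $W$ is known to be uniform.*

Comparing the two terms with (1) gives the exact first-stage sample requirement.

**Corollary.** *The rate (1) is attainable if and only if*
$$m\gtrsim n^{\max\{1,\ (2a+\kappa)/(2p+2a+1)\}}.$$

For example, let $h$ have $s=pd$ derivatives, and let $T$ have ill-posedness $\alpha=ad$ and map $L^2$ into $H^\alpha$. Then $\kappa=d_W/d$, and the one-sample rate is
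$$n^{-\frac{2s}{2s+2\alpha+d}}+n^{-\frac{4s}{2s+4\alpha+d+d_W}} .$$
The dimension of the instrument does not affect the rate while $d_W\le d+2s$. Beyond that point it slows every estimator.

### 2.2 Functional linear instrumental regression

Now let $X$ and $W$ be centered random elements of $L^2[0,1]$. Let $(\psi_j)$ be the trigonometric basis, so that $\|\cdot\|_t$ is a periodic Sobolev norm. Let $\mathcal F(p,a,L)$ be the set of laws satisfying the following conditions.

- **(F1)** $Y=\langle h,X\rangle+U$, with $E[UW]=0$ and $\|h\|_p\le L$.
- **(F2)** $EU^4$, $E\|X\|^4$ and $E\|W\|^2$ are at most $L$. For all $v$, $(E\langle v,W\rangle^{32})^{1/32}\le L(E\langle v,W\rangle^2)^{1/2}$.
- **(F3)** There is an operator $\Lambda$ with $\|\Lambda\|\le L$ such that $X-\Lambda W$ is uncorrelated with $W$ and, for all $g$,
$$L^{-1}\|g\|_{-a}^2\le E\langle g,\Lambda W\rangle^2\le L\|g\|_{-a}^2 .$$

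Here $\Lambda W$ is Johannes's optimal linear instrument. In his setting, (F3) reduces to his conditions $\sup_k\lambda_k/w_k<\infty$ and $\lambda_k\asymp|k|^{-2a}$. We assume no knowledge of the eigenfunctions of any covariance operator.

**Theorem 2.** *Let $a>1/2$ and $0\le\nu<p$, and let $L$ be a sufficiently large constant. For large $n$, given $n$ independent copies of $(Y,X,W)$,*
$$\inf_{\hat h}\ \sup_{\mathcal F(p,a,L)}E\|\hat h-h\|_\nu^2\ \asymp\ n^{-\frac{2(p-\nu)}{2p+2a+1}}+n^{-\frac{2(p-\nu)}{p+3a}} .$$
*The lower bound already holds for jointly Gaussian laws. For $\nu=0$, an estimator depending only on $L$ attains this rate with $n$ replaced by $n/\log n$.*

The first term is Johannes's rate. The second is of strictly larger order exactly when $a>p+1$.

Both theorems concern polynomial ill-posedness with a two-sided link condition. We do not claim that the logarithm in Theorem 2 is necessary.

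## 3. Lower bounds

### 3.1 A product bound for two unknown signs

In both constructions, the signs $\omega_j$ of the coefficients of $h$ are hidden behind unknown first-stage signs $\xi_{jk}$. One part of the data carries information on $\xi_{jk}$, and another part on $\omega_j\xi_{jk}$. The following lemma bounds the information on $\omega_j$ by the product of the two.

Write $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$ and $\mathcal J=\{J+1,\dots,2J\}$. Let $\omega\in\{\pm1\}^{\mathcal J}$ and $\xi\in\{\pm1\}^{\mathcal J\times\{1,\dots,K\}}$ be independent and uniform.

**Lemma 1.** *Suppose we observe $\mathcal D$, independent of $(\omega,\xi)$, and blocks $O_1,O_1',\dots,O_K,O_K'$ that are independent given $(\mathcal D,\omega,\xi)$. Assume that, given $\mathcal D$:*

- *the law of $O_k$ depends only on $(\xi_{jk})_j$, and changing one of these signs changes it by at most $\alpha_k(\mathcal D)$ in $H^2$;*
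- *the law of $O'_k$ depends only on $(\omega_j\xi_{jk})_j$, and changing one of these signs changes it by at most $\alpha'_k(\mathcal D)$ in $H^2$.*

*If $E\sum_k\alpha_k\alpha_k'\le1/8$, then for every possibly randomized estimator $\hat\omega$ and every event $\Xi$ of probability at least $7/8$,*
$$E\big[\#\{j:\hat\omega_j\ne\omega_j\}\,1_\Xi\big]\ge J/8 .$$

*Proof.* Fix $j$. Condition on $\mathcal D$ and on all $\omega_i,\xi_{ik}$ with $i\ne j$. Given $\omega_j$, the pairs $(O_k,O'_k)$ are independent. For $\omega_j=1$ and $\omega_j=-1$, the $k$th pair has densities of the form
$$\mu_+=\tfrac12(p_+\otimes q_++p_-\otimes q_-),\qquad \mu_-=\tfrac12(p_+\otimes q_-+p_-\otimes q_+),$$
where $H^2(p_+,p_-)\le\alpha_k$ and $H^2(q_+,q_-)\le\alpha_k'$. Both their sum and their difference factorize:
$$\mu_+\pm\mu_-=\tfrac12(p_+\pm p_-)\otimes(q_+\pm q_-).$$
The divergence $\Delta(p,q)=\int(p-q)^2/(p+q)$ satisfies $H^2\le\Delta\le2H^2$. Hence
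$$H^2(\mu_+,\mu_-)\le\Delta(\mu_+,\mu_-)=\tfrac12\Delta(p_+,p_-)\Delta(q_+,q_-)\le2\alpha_k\alpha_k' .$$
Now $H^2$ is subadditive over products, and total variation is at most $H$. Therefore
$$P(\hat\omega_j\ne\omega_j)\ge\tfrac12\Big(1-\big(2E\textstyle\sum_k\alpha_k\alpha'_k\big)^{1/2}\Big)\ge\tfrac14 .$$
Subtract $P(\Xi^c)$ and sum over $j$. ∎

We apply the lemma with
$$\Xi=\Big\{\tfrac12\sqrt K|v|\le|\xi^\top v|\le2\sqrt K|v|\ \text{ for all }v\in\mathbb R^{\mathcal J}\Big\}.$$
The singular values of $\xi^\top$ lie within $C\sqrt J+t$ of $\sqrt K$ with probability at least $1-2e^{-t^2/C}$ (Vershynin 2012, Theorem 5.39). So $P(\Xi)\ge7/8$ whenever $K\ge C_1J$, for an absolute constant $C_1$.

For a small constant $\epsilon\in(0,1/2)$, put
$$\vartheta=\epsilon J^{-p-1/2},\qquad h_\omega=\vartheta\sum_{j\in\mathcal J}\omega_j\psi_j .$$
Then $\|h_\omega\|_p\le2^p\epsilon$.

Suppose that Lemma 1 applies, that the laws with $\xi\in\Xi$ belong to the class, and that their structural functions have coefficients $\vartheta\omega_j$ on $\mathcal J$. Taking $\hat\omega_j$ to be the sign of $\hat h_j$ shows that every estimator satisfies
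$$\sup E\|\hat h-h\|_\nu^2\ge J^{2\nu}\vartheta^2J/8=\epsilon^2J^{-2(p-\nu)}/8 .\tag{3}$$

### 3.2 The lower bound in Theorem 1

Let
$$J_*=\min\Big\{N^{\frac1{2p+2a+1}},\ (mN)^{\frac1{2p+4a+1+\kappa}}\Big\}.\tag{4}$$
The claimed rate is of order $J_*^{-2p}$. Take $J=\lceil J_*\rceil\ge2$, and let $K$ be the smallest $d_W$-th power of an integer with $K\ge C_1J^\kappa$.

**Functions of the instrument.** Fix disjoint closed cubes $\mathcal Q_0,\mathcal Q_1\subset(0,1)^{d_W}$. Take a smaller cube in the interior of $\mathcal Q_0$, and extend its trigonometric basis periodically, ordered by frequency. Multiply by a fixed smooth cutoff that is supported in $\mathcal Q_0$ and equals one on the smaller cube. The resulting functions $e_j$ are uniformly bounded and satisfy
$$\Big\|\sum v_je_j\Big\|\asymp|v|,\qquad\Big\|\sum v_je_j\Big\|_{H^{bd_W}}^2\lesssim\sum j^{2b}v_j^2 .$$

Divide $\mathcal Q_1$ into $K$ equal cubes $I_k$. Let $\varphi_k$ be a translated and dilated copy of a fixed nonzero smooth bump, supported inside $I_k$, with $|\varphi_k|\le1$. Then
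$$\Big\|\sum v_k\varphi_k\Big\|\asymp K^{-1/2}|v|,\qquad\Big\|\sum v_k\varphi_k\Big\|_{H^{bd_W}}\lesssim K^{b-1/2}|v| .$$
Both Sobolev bounds follow by differentiation for integer orders, and by interpolation for the other orders.

**The operator.** For $j\ge2$ define
$$t_j=\epsilon j^{-a}e_j\quad(j\notin\mathcal J),\qquad t_j=\epsilon J^{-a}\sum_k\xi_{jk}\varphi_k\quad(j\in\mathcal J).$$
Put
$$u(x,w)=\sum_{j\ge2}\psi_j(x)t_j(w),\qquad T_\xi g=g_1+\sum_{j\ge2}g_jt_j,\qquad r=T_\xi h_\omega .$$
Summing (2) over dyadic blocks and using $a>1/2$ gives $|u|\le C\epsilon$. Also $|r|\le\epsilon^2J^{1/2-p-a}\le\epsilon^2$. Thus, for small $\epsilon$, all densities below lie in $[1/2,2]$ for every $(\omega,\xi)$.

The function $T_\xi g$ equals $g_1$ outside $\mathcal Q_0\cup\mathcal Q_1$, and its two other parts have disjoint supports. For $\xi\in\Xi$ we therefore have $\|T_\xi g\|\asymp\|g\|_{-a}$ and
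$$\|T_\xi g\|^2_{H^{bd_W}}\lesssim\sum_{j\notin\mathcal J}j^{2b-2a}g_j^2+K^{2b}J^{-2a}\sum_{j\in\mathcal J}g_j^2\lesssim\|g\|_c^2 .$$
The last step uses $b-a\le c$ and $K^b\asymp J^{a+c}$. So $T_\xi$ satisfies (N3) and (N4) for large $L$.

**The laws.** Let $Y\in\{\pm1\}$, and take densities with respect to the uniform probability measure.

*Case A: $m\ge n$, including the one-sample design.* Use the density
$$1+u(x,w)+y\,r(w).$$
Then $W$ is uniform, $T=T_\xi$, and $E[Y\mid W]=r=Th_\omega$. So $h=h_\omega$.

*Case B: $m<n$.* Use the density
$$1+u(x,w)-\psi_2(x)r(w)+y\,t_2(w).$$
Then $W$ is uniform and $Tg=T_\xi(g-g_2h_\omega)$. Hence $h=\psi_2+h_\omega$ satisfies $Th=t_2=E[Y\mid W]$. Conditions (N3) and (N4) persist, because $\|g_2h_\omega\|_{-a}\le\epsilon\|g\|_{-a}$ and, since $c\le p$, $\|g_2h_\omega\|_c\lesssim\|g\|_c$.

In both cases the law belongs to $\mathcal P(p,a,b,c,L)$ when $\xi\in\Xi$ and $L$ is large.

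**A more informative experiment.** Observe $m$ draws of $(X,W)$ from the density $1+2u$. Independently, observe $N$ draws of a second kind. In Case A these are draws of $(Y,W)$ from $1+2yr(w)$. In Case B they are draws of $(X,W)$ from $1-2\psi_2(x)r(w)$.

The original data can be simulated from these draws without knowing $(\omega,\xi)$.

- *One sample.* For each $i\le n$, choose the $i$th draw of the first or the second kind by a fair coin. Fill in the missing variable with an independent uniform one. The result has density $1+u+yr$.
- *Two samples, Case A.* Replace each draw by a uniform draw with probability $1/2$.
- *Two samples, Case B.* For each $i\le m$, choose between the two kinds by a fair coin. This gives the first-stage sample. The outcome sample has the fixed density $1+yt_2(w)$ and can be generated directly.

It thus suffices to apply Lemma 1 to the new experiment. Let $\mathcal D$ consist of all instrument values, together with all draws having $W\notin\mathcal Q_1$. Its law does not depend on $(\omega,\xi)$. Let $O_k$ and $O_k'$ be the draws of the two kinds with $W\in I_k$. Their numbers $m_k$ and $n_k$ are independent, with means at most $m/K$ and $N/K$.

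Given $W\in I_k$, changing one sign changes the conditional density of one draw, in $L^2$ norm, by at most $4J^{-a}$ for the first kind and $4\vartheta J^{-a}$ for the second. All densities are at least $1/2$. We may therefore take
$$\alpha_k=\min(2,\,8m_kJ^{-2a}),\qquad\alpha_k'=8n_k\vartheta^2J^{-2a}.$$
By (4),
$$E\sum_k\alpha_k\alpha_k'\le C\epsilon^2NJ^{-2p-2a-1}\min\big(1,\,mJ^{-2a-\kappa}\big)\le C\epsilon^2,$$
where $C$ does not depend on $\epsilon$. Choose $\epsilon$ small and apply (3) with $\nu=0$. ∎

### 3.3 The lower bound in Theorem 2

Let
$$J_*=\min\Big\{n^{\frac1{2p+2a+1}},\ n^{\frac1{p+3a}}\Big\},\tag{5}$$
and take $J=\lceil J_*\rceil$ and $K=\lceil C_1J^{2a}\rceil$. Then $C_1J\le K\lesssim n$.

Label an orthonormal basis as $\{f_j':j\notin\mathcal J\}\cup\{f_k:k\le K\}$. With independent standard normal variables $Z_j',Z_k,V_j,V_0$, define
$$W=\sum_{j\notin\mathcal J}j^{-a}Z_j'f_j'+K^{-1/2}\sum_kZ_kf_k,\qquad\Lambda f_j'=\psi_j,\qquad\Lambda f_k=J^{-a}\sum_{j\in\mathcal J}\xi_{jk}\psi_j,$$
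$$X=\Lambda W+J^{-1/2}\sum_{j\in\mathcal J}V_j\psi_j,\qquad Y=\langle h_\omega,\Lambda W\rangle+V_0 .$$
The error $U=Y-\langle h_\omega,X\rangle$ is independent of $W$ and has variance $1+\vartheta^2$. For $\xi\in\Xi$ we have $\|\Lambda\|\le\max(1,2\sqrt KJ^{-a})\le C$ and
$$E\langle g,\Lambda W\rangle^2=\sum_{j\notin\mathcal J}j^{-2a}g_j^2+J^{-2a}K^{-1}\big|\xi^\top(g_j)_{j\in\mathcal J}\big|^2\asymp\|g\|_{-a}^2 .$$
Also $E\|W\|^2+E\|X\|^2\le C$, and Gaussianity gives (F2). So these laws belong to $\mathcal F(p,a,L)$ for large $L$.

Let $\mathcal D$ be the sample of instruments, let $\mathbf Z$ be the $n\times K$ matrix of the observed $Z_k$, and put $\mu=J^{-a}K^{-1/2}$. Given $\mathcal D$, and after rescaling, the remaining data are $J+1$ independent vectors of the form $\mathbf Zv+\mathcal N(0,I_n)$. Here $v=\sqrt J\mu\,\xi_{j\cdot}$ for $j\in\mathcal J$, and $v=\mu\vartheta\,\xi^\top\omega$ for the outcome.

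Each such vector can be simulated from $v+\mathcal N(0,\|\mathbf Z\|^{-2}I_K)$. Indeed, multiply by $\mathbf Z$ and add independent Gaussian noise with covariance $I_n-\mathbf Z\mathbf Z^\top/\|\mathbf Z\|^2$.

In this more informative experiment, let $O_k$ consist of the $k$th coordinates of the first $J$ vectors, and let $O_k'$ be the $k$th coordinate of the last. Since $H^2(\mathcal N(x,1),\mathcal N(x',1))\le(x-x')^2/4$, we may take
$$\alpha_k=\min(2,\,J\mu^2\|\mathbf Z\|^2),\qquad\alpha'_k=\mu^2\vartheta^2\|\mathbf Z\|^2 .$$
The standard Gaussian bound $E\|\mathbf Z\|^4\lesssim(n+K)^2\lesssim n^2$ gives
$$E\sum_k\alpha_k\alpha_k'\le C\epsilon^2\min\big(nJ^{-2p-2a-1},\ n^2J^{-2p-6a}\big)\le C\epsilon^2 .$$
Choose $\epsilon$ small and apply (3). ∎

## 4. The estimator

This section applies to both models.

### 4.1 A fixed pair $(J,K)$

Let $x\in\mathbb R^J$ have coordinates $\psi_j(X)$ in NPIV and $\langle\psi_j,X\rangle$ in the functional model. Let $z$ be a vector of instrument features indexed by $K$, to be specified later. It may take values in a Hilbert space, in which case $\top$ denotes the adjoint. Define
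$$M=E[zx^\top],\qquad\sigma=\min_{|v|=1}|Mv|,\qquad\theta=(h_j)_{j\le J},\qquad\delta=E[zY]-M\theta .$$

From three independent subsamples, form two empirical means $\hat M_1,\hat M_2$ of $zx^\top$ and one empirical mean $\hat y$ of $zY$. Set
$$\hat A=\hat M_1^\top\hat M_2,\qquad\hat\theta=\hat A^{-1}\hat M_1^\top\hat y,\qquad\hat h_{JK}=\sum_{j\le J}\hat\theta_j\psi_j,\qquad\hat\lambda=\min_{|v|=1}v^\top\hat Av .$$
If $\hat A$ is singular, put $\hat\theta=0$. The reason for splitting is that $\hat A$ is unbiased for $M^\top M$. It can be accurate even when $\|\hat M_i-M\|$ is much larger than $\sigma$.

For the analysis, fix $\eta=\eta_{JK}>0$ and write
$$E_i=\hat M_i-M,\qquad\zeta=\hat y-E[zY]-E_2\theta,\qquad G=(M^\top M+\eta I)^{-1/2},\qquad Q=MG .$$
Then $\|Q\|\le1$ and $\|G\|^2=1/(\sigma^2+\eta)$. Moreover, $E_1$ is independent of $(E_2,\zeta)$.

**Lemma 2.** *Suppose that*
$$\|G\|\big(\|E_1^\top Q\|+\|E_2^\top Q\|\big)+\|G\|^2\|E_1^\top E_2\|\le\tfrac14 .\tag{6}$$
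*Then*
$$|\hat\lambda-\sigma^2|\le(\sigma^2+\eta)/4 .\tag{7}$$
*If in addition $\sigma^2\ge\eta$, then*
$$|\hat\theta-\theta|\le\frac4\sigma\big(|\delta|+|Q^\top\zeta|\big)+\frac4{\sigma^2}\big(|E_1^\top\delta|+|E_1^\top\zeta|\big).\tag{8}$$

*Proof.* By (6), the matrix
$$G(\hat A-M^\top M)G=GE_1^\top Q+Q^\top E_2G+GE_1^\top E_2G$$
has norm at most $1/4$. So $\big|v^\top\hat Av-|Mv|^2\big|\le(|Mv|^2+\eta)/4$ for all unit vectors $v$, which gives (7).

If $\sigma^2\ge\eta$, then $GM^\top MG\succeq I/2$, and hence $\|(G\hat AG)^{-1}\|\le4$. Since $\hat y-\hat M_2\theta=\delta+\zeta$,
$$\hat\theta-\theta=G(G\hat AG)^{-1}(Q^\top+GE_1^\top)(\delta+\zeta).$$
This gives (8). ∎

### 4.2 Data-driven selection

Let $\Omega_J=J$ in NPIV and $\Omega_J=1$ in the functional model. Put
$$R_t(J,K,\lambda)=\frac{J^{-2t}+J/N}{\lambda}+\frac{\Omega_JK}{mN\lambda^2}.$$
We will prove bounds of the form
$$\|\hat h_{JK}-h\|^2\le C_0R_{a+p}(J,K,\sigma^2)\qquad\text{whenever }\sigma^2\ge\eta,\tag{9}$$
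where $C_0$ does not depend on the unknown exponents. Once $\sigma^2$ is estimated, the only unknown in (9) is the number $a+p$. This reduces the choice of two tuning parameters to a one-dimensional search.

Fix a finite grid of pairs $(J,K)$ with $J\le N$. Call a pair *admissible* if $\hat\lambda\ge2\eta$. For $t\in\{k/\log N:k=0,\dots,\lfloor\log^2N\rfloor\}$, let
$$\mathcal C_t=\Big\{g:\ \|g\|\le L,\ \ \|g-\hat h_{JK}\|^2\le3C_0R_t(J,K,\hat\lambda)\text{ for all admissible pairs}\Big\}.$$
These sets are closed, convex and decreasing in $t$. Let $\hat h$ be the element of minimal norm in the last nonempty one, or $0$ if all are empty. The loss $\|\hat h-h\|^2$ never exceeds $4L^2$.

**Lemma 3.** *Suppose that $\log N\ge a+p+1$ and that (7) and (9) hold for every pair in the grid. Then*
$$\|\hat h-h\|^2\le48e^2C_0\min_{(J,K):\ \sigma^2\ge3\eta}R_{a+p}(J,K,\sigma^2).$$

*Proof.* By (7), every pair with $\sigma^2\ge3\eta$ is admissible. Also by (7), every admissible pair has $\sigma^2\ge\eta$ and $\sigma^2/2\le\hat\lambda\le3\sigma^2/2$.

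Let $t$ be the largest grid point not exceeding $a+p$. By (9), $h\in\mathcal C_t$. By nestedness, $\hat h\in\mathcal C_t$ as well. For each admissible pair, therefore,
$$\|\hat h-h\|^2\le12C_0R_t(J,K,\hat\lambda)\le48C_0R_t(J,K,\sigma^2).$$
Finally, $J^{-2t}\le e^2J^{-2(a+p)}$ because $J\le N$. ∎

## 5. The upper bound in Theorem 1

### 5.1 Features and grid

Let $\phi_1,\dots,\phi_K$ be the Lebesgue-orthonormal Legendre basis of piecewise polynomials on a dyadic partition of $[0,1]^{d_W}$. The degree is fixed and at least $bd_W$. With $\Pi_K$ the projection onto their span, these functions have the standard properties
$$\sup_w\sum_k|\phi_k(w)|\lesssim\sqrt K,\qquad\int|\phi_k|\lesssim K^{-1/2},\qquad\|F-\Pi_KF\|\lesssim K^{-b}\|F\|_{H^{bd_W}}.\tag{10}$$
Take $z=(\phi_k(W))_{k\le K}$. We never invert the empirical Gram matrix of $z$, so $K$ may exceed the sample size.

Put $\ell=\log^2N$. Throughout Section 4, replace $Y$ by $\bar Y=Y1\{|Y|\le\ell\}$. In the one-sample design, split the data into thirds. In the two-sample design, split the first-stage sample into halves. Set
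$$\eta=\ell^2\Big(\frac JN+\sqrt{\frac{JK}{mN}}\Big).$$
The grid consists of all powers of two $J$ and sieve dimensions $K$ such that $\ell^2\le J\le K\le e^\ell$ and $\eta\le1$. It has $O(\ell^2)$ elements. On this grid,
$$|\bar Y|\le\sqrt J,\qquad J\ell^2\le N,\qquad JK\ell^4\le mN.\tag{11}$$

In Sections 5.2 and 5.3, constants depend only on $L$ and the two bases.

### 5.2 Population bounds

By (2), (10), (N1) and orthonormality, for all matrices $A$ and vectors $v$,
$$|x|\lesssim\sqrt J,\qquad|z|\lesssim\sqrt K,\qquad E(z^\top Ax)^2\le L\|A\|_F^2,\qquad E[\bar Y^2\langle v,z\rangle^2]\lesssim|v|^2.\tag{12}$$

The vector $Mv$ consists of the coefficients of $f_WTg$ in the system $(\phi_k)$, where $g=\sum v_j\psi_j$. The vector $\delta$ consists of the coefficients of
$$f_W\cdot\big(T(h-h^J)+E[\bar Y-Y\mid W=\cdot\,]\big).$$
Condition (N1) gives $\|Tg\|_\infty\le L^2\|g\|$ and $|E[\bar Y-Y\mid W]|\lesssim e^{-\ell/(2L)}\lesssim1/N$. By (10), the coefficient vector $v$ of any bounded function $F$ satisfies $|\langle v,z\rangle|\lesssim\|F\|_\infty$. Together with (N3), these facts give
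$$\sigma\lesssim J^{-a},\qquad|\delta|\lesssim J^{-a-p}+N^{-1},\qquad|\langle\delta,z\rangle|\lesssim1,\qquad|Q^\top z|\lesssim\eta^{-1/2}.\tag{13}$$

### 5.3 Deviation bounds

We use two standard inequalities. Let $\bar S$ be the centered mean of $k$ independent copies of $S$. Each of the following holds with probability at least $1-e^{-2\ell}$.

**(V)** *Talagrand's inequality* (Bousquet 2002). If $S$ is a vector with $|S|\le B$ and $\Sigma=ESS^\top$, then
$$|\bar S|\lesssim\sqrt{\operatorname{tr}\Sigma/k}+\sqrt{\|\Sigma\|\ell/k}+B\ell/k .$$

**(M)** *The matrix Bernstein inequality* (Tropp 2012). If $S$ is a matrix with both dimensions at most $e^\ell$, $\|S\|\le B$ and $v=\max(\|ESS^\top\|,\|ES^\top S\|)$, then
$$\|\bar S\|\lesssim\sqrt{v\ell/k}+B\ell/k .$$

Fix a pair in the grid. All second moments below are bounded using (12). Simplifications use (11), $\ell^2\le J\le K$ and $m\ge N$.

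*Step 1: the matrix $E_1$.* View $zx^\top$ as a vector. It has $\Sigma\preceq LI$ and $B\lesssim\sqrt{JK}$. Viewed as a matrix, it has $v\lesssim K$. So (V) and (M) give
$$\|E_1\|_F\lesssim\sqrt{JK/m},\qquad\|E_1\|\lesssim\sqrt{K\ell/m}.$$
Apply (V) also to each of the $K$ vectors $\phi_k(W)x$. This shows that every row of $E_1$ has norm $\lesssim\sqrt{J/m}+\ell\sqrt{JK}/m$. By (10), the supremum $\gamma$ of $|E_1^\top z|$ over all instrument values satisfies
$$\gamma\lesssim\sqrt{JK/m}\,\big(1+\ell\sqrt{K/m}\big).$$
By (11), this implies
$$\gamma\ell\sqrt{J/N}\lesssim\sqrt{JK/m}.\tag{14}$$

*Step 2: the linear terms.* Note that $\sqrt{J/\eta}\le\sqrt N/\ell$. We use (13) for the bounds $B$.

- For $E_i^\top Q$, apply (M) to $x(Q^\top z)^\top$, with $v\lesssim J$ and $B\lesssim\sqrt{J/\eta}$. This gives
$$\|E_i^\top Q\|\lesssim\sqrt{J\ell/N}\le\sqrt{\eta/\ell}.$$
- For $Q^\top\zeta$, apply (V) to $Q^\top z\,\bar Y$ and $Q^\top z\,\langle\theta,x\rangle$, with $\Sigma\preceq CI_J$ and $B\lesssim\sqrt{J/\eta}$. This gives
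$$|Q^\top\zeta|\lesssim\sqrt{J/N}.$$
- For $E_1^\top\delta$, apply (V) to $x\langle z,\delta\rangle$, with $\Sigma\preceq L|\delta|^2I_J$ and $B\lesssim\sqrt J$. This gives
$$|E_1^\top\delta|\lesssim|\delta|\sqrt{J/N}+\ell\sqrt J/N\le\sqrt\eta\,\big(|\delta|+N^{-1/2}\big).$$

*Step 3: the bilinear terms.* Condition on the first subsample, on the event of Step 1. The summands below have $B\lesssim\gamma\sqrt J$, which is controlled by (14).

- Apply (M) to $(E_1^\top z)x^\top$, with $v\lesssim J\|E_1\|^2\lesssim JK\ell/m$. This gives
$$\|E_1^\top E_2\|\lesssim\ell\sqrt{JK}/m\le\eta/\ell .$$
- Apply (V) to $E_1^\top z\,\bar Y$ and $E_1^\top z\,\langle\theta,x\rangle$, with $\Sigma\preceq CE_1^\top E_1$. This gives
$$|E_1^\top\zeta|\lesssim\sqrt{\frac{JK}{mN}}+\ell\sqrt{\frac K{mN}}+\frac{\gamma\ell\sqrt J}N\lesssim\sqrt{\frac{JK}{mN}} .$$

By a union bound, for large $N$ all these inequalities hold over the whole grid with probability at least $1-C\ell^2e^{-\ell}\ge1-1/N$.

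On this event the left side of (6) is $O(\ell^{-1/2})$, so Lemma 2 applies for large $N$. In particular (7) holds. When $\sigma^2\ge\eta$, (8) and (13) give
$$|\hat\theta-\theta|^2\lesssim\frac{J^{-2a-2p}+J/N}{\sigma^2}+\frac{JK}{mN\sigma^4}.$$
Also $\|h-h^J\|^2\le L^2J^{-2p}\lesssim J^{-2a-2p}/\sigma^2$, by (13). This proves (9).

### 5.4 A good pair

Let $g=\sum_{j\le J}v_j\psi_j$ with $|v|=1$, and put $F=Tg$. By (10), (N4) and (N3),
$$\|F-\Pi_KF\|\lesssim K^{-b}\|g\|_c\le K^{-b}J^{a+c}\|g\|_{-a}\lesssim K^{-b}J^{a+c}\|F\|.$$
If $K\ge C_2J^\kappa$ with $C_2\geq 1$ large, then $\|F-\Pi_KF\|\le\|F\|/(2L^2)$. Since $|Mv|=\|\Pi_K(f_WF)\|$, we get
$$|Mv|\,\|F\|\ge\langle f_WF,\Pi_KF\rangle\ge L^{-1}\|F\|^2-L\|F\|\,\|F-\Pi_KF\|\ge\frac{\|F\|^2}{2L}.$$
Consequently,
$$\sigma\ge J^{-a}/(2L^2)\qquad\text{whenever }K\ge C_2J^\kappa.\tag{15}$$

Take a power of two $J\asymp J_*$, with $J_*$ as in (4), and the smallest sieve dimension $K\ge C_2J^\kappa$. Then
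$$R_{a+p}(J,K,\sigma^2)\lesssim J^{-2p}+\frac{J^{2a+1}}N+\frac{J^{4a+1+\kappa}}{mN}\lesssim J_*^{-2p}.$$
The same calculation gives $\eta/\sigma^2\lesssim\ell^2J_*^{-p}$.

Uniformly in $m$, the number $J_*$ lies between a fixed positive power of $N$ and $N$. So for large $N$ this pair belongs to the grid and has $\sigma^2\ge3\eta$. Lemma 3 now gives
$$E\|\hat h-h\|^2\lesssim J_*^{-2p}+1/N\lesssim J_*^{-2p}.$$
This completes the proof of Theorem 1. ∎

## 6. The upper bounds in Theorem 2

### 6.1 Whitening the instrument

Let $\Gamma=E[WW^\top]$, and let $\hat\Gamma$ be its empirical version from a reserved quarter of the data. For $1\le K\le n^{2/3}$, use the features
$$z=(\hat\Gamma+K^{-1}I)^{-1/2}W$$
on the remaining data. We claim that, with probability at least $1-Cn^{-2}$,
$$\tfrac12(\Gamma+K^{-1}I)\preceq\hat\Gamma+K^{-1}I\preceq\tfrac32(\Gamma+K^{-1}I).\tag{16}$$

To see this, put $\tilde z=(\Gamma+K^{-1}I)^{-1/2}W$ and $\Sigma=E\tilde z\tilde z^\top$. Then $\Sigma\preceq I$ and $\operatorname{tr}\Sigma\le LK$. By (F2) and the Minkowski and Cauchy–Schwarz inequalities,
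$$E|\tilde z|^{32}\lesssim K^{16},\qquad E[|\tilde z|^2\tilde z\tilde z^\top]\preceq CK\Sigma .$$

The matrix Rosenthal inequality (Mackey et al. 2014, Corollary 7.4) states that independent centered symmetric matrices $S_i$ satisfy
$$E\operatorname{tr}\Big(\sum S_i\Big)^{16}\le C\Big[\operatorname{tr}\Big(\sum ES_i^2\Big)^8+\sum E\operatorname{tr}S_i^{16}\Big].$$
The constant does not depend on the dimension, so the inequality extends to our Hilbert space by finite-rank approximation. For the empirical version $\hat\Sigma$ of $\Sigma$, it yields
$$E\|\hat\Sigma-\Sigma\|^{16}\lesssim K^9/n^8+K^{16}/n^{15}\lesssim n^{-2}.$$
Markov's inequality proves the claim.

From now on, condition on the reserved data and assume (16). Then $S=Ezz^\top$ satisfies $S\preceq2I$ and $\operatorname{tr}S\le LK$.

### 6.2 Bias and second moments

For $g\in L^2[0,1]$, put $v=\Lambda^\top g$. By (F3), $E[W\langle g,X\rangle]=\Gamma v$ and $\langle v,\Gamma v\rangle=E\langle g,\Lambda W\rangle^2$. Use (16) and the inequalities $t-K^{-1}\le t^2/(t+K^{-1})\le t$ for $t\ge0$. They give
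$$\tfrac23\big(L^{-1}\|g\|_{-a}^2-L^2K^{-1}\|g\|^2\big)\le\big|E[z\langle g,X\rangle]\big|^2\le2L\|g\|_{-a}^2 .$$
By (F1), $\delta=E[z\langle h-h^J,X\rangle]$. Hence
$$|\delta|\lesssim J^{-a-p},\qquad\sigma\lesssim J^{-a},\qquad\sigma^2\ge\frac{J^{-2a}}{3L}\ \text{ if }K\ge2L^3J^{2a}.\tag{17}$$

Suppose that the three subsamples of Section 4 have sizes of order $n'$. By (F2) and Cauchy–Schwarz, $E[(|x|^2+Y^2)\langle v,z\rangle^2]\lesssim\langle v,Sv\rangle$ for every fixed $v$. Therefore
$$E|E_i^\top v|^2+E\langle v,\zeta\rangle^2\lesssim\langle v,Sv\rangle/n' .$$
Apply this to the columns of $Q$ and to $\delta$. For the bilinear terms, apply it first conditionally on $(E_2,\zeta)$, and then to the eigenvectors of $S$. We obtain
$$\begin{gathered}E\|E_i^\top Q\|_F^2+E|Q^\top\zeta|^2\lesssim\frac J{n'},\qquad E|E_1^\top\delta|^2\lesssim\frac{|\delta|^2}{n'},\\ E\|E_1^\top E_2\|_F^2+E|E_1^\top\zeta|^2\lesssim\frac{\operatorname{tr}S^2}{n'^2}\lesssim\frac K{n'^2}.\end{gathered}\tag{18}$$
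By Markov's inequality,
$$P\big((6)\text{ fails}\big)\lesssim\frac J{n'(\sigma^2+\eta)}+\frac K{n'^2(\sigma^2+\eta)^2}.\tag{19}$$
The constants in (17)–(19) depend only on $L$. Set $\eta=C_3(J+\sqrt K)/n'$, where $C_3\ge1$ is so large that the probability in (19) is at most $1/20$.

### 6.3 The exact rate

Take $n'=n$ and $J\asymp J_*$, with $J_*$ as in (5). Take $K\asymp J^{2a}$ with $K\ge2L^3J^{2a}$. Then $K=o(n^{2/3})$, and by (17),
$$\frac J{n\sigma^2}+\frac K{n^2\sigma^4}\lesssim\frac{J^{2a+1}}n+\frac{J^{6a}}{n^2}\lesssim J^{-2p}.$$
In particular, $\sigma^2\ge3\eta$ for large $n$.

By (19), condition (6) fails with probability $O(J^{-2p})$. By (8), (17) and (18),
$$E\big[|\hat\theta-\theta|^2\,1\{(6)\text{ holds}\}\big]\lesssim J^{-2p}.$$
Moreover,
$$\|\hat h_{JK}-h\|_\nu^2\le J^{2\nu}|\hat\theta-\theta|^2+L^2J^{-2(p-\nu)}.$$

Project $\hat h_{JK}$ onto the ball $\{\|g\|_\nu\le L\}$ in the norm $\|\cdot\|_\nu$. This does not increase the loss, and it bounds the loss by $4L^2$ when (6) or (16) fails. The risk of the projected estimator is therefore
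$$O\big(J^{-2(p-\nu)}+J^{-2p}+n^{-2}\big)=O\big(J_*^{-2(p-\nu)}\big),$$
as claimed.

### 6.4 Adaptation

Keep the same $\hat\Gamma$. Divide the remaining data into $2\lceil5\log n\rceil+1$ groups of size $n'\asymp n/\log n$. Use the grid of powers of two with $J\le n'$ and $K\le n^{2/3}$. Condition (16) holds for all these $K$ with probability $1-O(1/n)$.

Fix a pair and a group, and split the group into three subsamples. We use Lemma 2, (17)–(19) and Markov's inequality, noting that $n'\sigma^2\ge1$ when $\sigma^2\ge\eta$. They show that (7) and (9) hold with probability at least $0.9$. Here $m=N=n'$, $\Omega_J=1$, and $C_0$ depends only on $L$. By Hoeffding's inequality and a union bound, with probability $1-O(1/n)$ these two bounds hold, for every pair, in more than half of the groups.

For each pair, take the median of the values $\hat\lambda$ over the groups. It satisfies (7).

For each pair, also choose among the group estimates $\hat h_{JK}$ the one that is the center of the smallest ball containing more than half of them. If more than half lie within distance $\rho$ of $h$, this ball has radius at most $2\rho$ and contains one of them. Its center is then within $3\rho$ of $h$. So the chosen estimate satisfies (9) with $9C_0$ in place of $C_0$.

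Apply the rule of Section 4.2 to these aggregated quantities. Use Lemma 3 with the pair of Section 6.3, computed with $n'$ in place of $n$. This gives
$$E\|\hat h-h\|^2\lesssim(n/\log n)^{-\frac{2p}{2p+2a+1}}+(n/\log n)^{-\frac{2p}{p+3a}},$$
and completes the proof of Theorem 2. ∎

## References

- Angrist, J. and Krueger, A. (1995). Split-sample instrumental variables estimates of the return to schooling. *J. Bus. Econom. Statist.* 13.
- Baquet, G. and Van Bever, G. (2026). Nonparametric instrumental kernel regression: the well- and misspecified setting under general link conditions. arXiv:2611.21391.
- Benatia, D., Carrasco, M. and Florens, J.-P. (2017). Functional linear regression with functional response. *J. Econometrics* 201.
- Bibaut, A., Kallus, N. and Lal, A. (2024). Nonparametric jackknife instrumental variable estimation and confounding robust surrogate indices. arXiv:2406.14140.
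- Bousquet, O. (2002). A Bennett concentration inequality and its application to suprema of empirical processes. *C. R. Math. Acad. Sci. Paris* 334.
- Cai, T. and Zhang, A. (2018). Rate-optimal perturbation bounds for singular subspaces with applications to high-dimensional statistics. *Ann. Statist.* 46.
- Chao, J. and Swanson, N. (2005). Consistent estimation with a large number of weak instruments. *Econometrica* 73.
- Chen, X. and Christensen, T. (2018). Optimal sup-norm rates and uniform inference on nonlinear functionals of nonparametric IV regression. *Quant. Econ.* 9.
- Chen, X., Christensen, T. and Kankanala, S. (2021). Adaptive estimation and uniform confidence bands for nonparametric structural functions and elasticities. arXiv:2107.11869.
- Chen, X. and Reiss, M. (2011). On rate optimality for ill-posed inverse problems in econometrics. *Econometric Theory* 27.
- Florens, J.-P. and Van Bellegem, S. (2015). Instrumental variable estimation in functional linear models. *J. Econometrics* 186.
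- Hall, P. and Horowitz, J. (2005). Nonparametric methods for inference in the presence of instrumental variables. *Ann. Statist.* 33.
- Horowitz, J. (2014). Adaptive nonparametric instrumental variables estimation: empirical choice of the regularization parameter. *J. Econometrics* 180.
- Johannes, J. (2016). Functional linear instrumental regression under second order stationarity. arXiv:1603.01649.
- Johannes, J. and Schwarz, M. (2010). Partially adaptive nonparametric instrumental regression. arXiv:1003.3128.
- Kim, J., Meunier, D., Gretton, A., Suzuki, T. and Li, Z. (2025). Optimality and adaptivity of deep neural features for instrumental variable regression. arXiv:2501.04898.
- Mackey, L., Jordan, M., Chen, R., Farrell, B. and Tropp, J. (2014). Matrix concentration inequalities via the method of exchangeable pairs. *Ann. Probab.* 42.
- Meunier, D., Li, Z., Christensen, T. and Gretton, A. (2024). Nonparametric instrumental regression via kernel methods is minimax optimal. arXiv:2411.19653, revised version.
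- Mikusheva, A. and Sun, L. (2022). Inference with many weak instruments. *Rev. Econ. Stud.* 89.
- Robins, J., Tchetgen Tchetgen, E., Li, L. and van der Vaart, A. (2009). Semiparametric minimax rates. *Electron. J. Stat.* 3.
- Tropp, J. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12.
- Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random matrices. In *Compressed Sensing*, Cambridge University Press.
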